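\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tO}{\tilde\Omega}

\begin{document}

\title{Velocity-Selective Quantum Gates at the Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral-atom qubits can be addressed through their velocity with global beams alone. Existing schemes resolve the Doppler shift $\Delta=kv$ spectroscopically, so a selective spin flip needs at least half a wavelength of travel, however strong the laser is. Here, we show theoretically that a counter-propagating beam removes this limit, and we determine the limit that replaces it. We give a closed-form pulse sequence of Rabi frequency $\Omega$ that rotates moving atoms by an angle $\Phi$ and acts as the identity on stationary ones. It is exact at every position in the array and lasts at most $T_*+7\pi/\Omega$, where $T_*=\sqrt{2\pi\Phi/(\Omega\Delta)}$. We then prove that $T_*$ is optimal as $\Delta/\Omega\to0$, including its prefactor, among all global pulse shapes of the same total amplitude. The travel distance for a spin flip falls from $0.87\lambda$ to about $\lambda\sqrt{\Delta/2\Omega}$. We also bound the error that thermal motion and recoil cause in the selective phase gate. These results open velocity selection to slow atoms and to qubits with long effective wavelengths.
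\end{abstract}
\maketitle

A fault-tolerant quantum computer must control many qubits selectively at a small cost in time and hardware. Neutral-atom processors often do so by shuttling atoms between zones served by different beams~\cite{bluvstein}. Shuttling is slow compared with the gates, which makes it attractive to let the motion itself do the addressing. Ions can be carried through static beams~\cite{leibfried}, and atoms can be displaced by a set fraction of a wavelength between pulses~\cite{shaw}.

Lib \emph{et al.} recently made the velocity of an atom its address~\cite{lib}. A global beam of wavenumber $k=2\pi/\lambda$ is tuned to atoms moving at velocity $v$, and the Doppler shift $\Delta=kv$ detunes those at rest. Hu \emph{et al.} have applied this principle to streamed ancillas~\cite{hu}, and entangling gates have been designed for such architectures~\cite{bataille}. Both experiments use square $\pi$ pulses, whose crosstalk vanishes at $\Delta=\sqrt{4n^2-1}\,\Omega$ for integer $n\ge1$. An atom then travels $d\ge\sqrt3\lambda/2$ during the pulse, and a faster pulse needs faster atoms. Shaping helps only a little: the best known pulses for selectively inverting one of two detuned spins approach $d=\lambda/2$~\cite{vandamme}. The cost is most severe at long effective wavelengths. For the strontium fine-structure (FS) qubit, with $\lambda=17.2\,\mu$m, Ref.~\cite{lib} therefore used position-dependent phases instead.

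Here, we show that the wavelength does not limit the travel distance, and we find the shortest possible duration of a velocity-selective gate at small Doppler shift. We borrow the idea of amplifying a motional phase with alternating counter-propagating pulses from large-momentum-transfer interferometry~\cite{mcguirk,rudolph} and fast trapped-ion gates~\cite{garcia}. We add two things to it. The first is a set of pulse lengths that makes the gate exact at finite Rabi frequency. The second is a proof that no other global control is asymptotically faster. Derivations are given in the Supplementary Information (SI).

We consider two-level atoms on prescribed trajectories, as in the crosstalk analysis of Ref.~\cite{lib}, and quantize the motion at the end. With $\hbar=1$, an atom at position $x$ evolves under
\begin{gather}
H(x,t)=H_0(t)+\tfrac12\sum_b\big[\Omega_b(t)e^{ik_bx}\sigma_++\mathrm{h.c.}\big],\nonumber\\
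|k_b|\le k,\qquad \sum_b|\Omega_b(t)|\le\Omega. \label{eq:model}
\end{gather}
The complex amplitudes $\Omega_b(t)$ are arbitrary, and $k_b$ is the effective wavenumber of beam $b$ along the motion. For a counter-propagating pair, $\Omega$ is the largest Rabi frequency allowed anywhere in space. The term $H_0$ describes detunings and Doppler-free drives and may be arbitrarily strong. We write $U_u(x)$ for the propagator along $x+ut$ from $t=-T/2$ to $T/2$, and $Z(\phi)=e^{-i\phi\sigma_z/2}$. A gate for a large array must work at every $x$.

We begin with the origin of the wavelength limit. Suppose that there is one running wave and $H_0\propto\sigma_z$. In frames that follow the local optical phase, the Hamiltonians of moving and stationary atoms differ by $\pm\Delta\sigma_z/2$. Their Bloch vectors therefore separate at a rate of at most $\Delta$. A selective flip requires $T\ge\pi/\Delta$, that is $d\ge\lambda/2$, for every pulse shape.

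Two beams with wavenumbers $\pm k$ have no such common frame. We tune both to the stationary atoms and apply $N$ nested layers of square pulses. Layer $j$ uses one beam, with amplitude $+\Omega$ during $[-t_j,-t_{j-1}]$ and $-\Omega$ during $[t_{j-1},t_j]$. Consecutive layers use opposite beams, and the interval $[-t_0,t_0]$ is dark. With $\tO=\sqrt{\Omega^2+\Delta^2}$, the switching times follow from
\begin{align}
t_j&=t_{j-1}+\frac1{\tO}\Big[\pi+2\arctan\Big(\frac{\Delta}{\tO}\cot\frac{\psi_j}{2}\Big)\Big],\nonumber\\
\psi_{j+1}&=\psi_j+4\Delta t_j,\qquad \psi_1=2\Delta t_0. \label{eq:rec}
\end{align}
For a stationary atom, the second half undoes the first. For a moving atom, Eq.~\eqref{eq:rec} cancels all population transfer layer by layer and leaves a $Z$ rotation by
\begin{equation}
F_N=2\Delta\sum_{j=1}^N(t_j+t_{j-1}). \label{eq:F}
\end{equation}
Since $t_j\approx j\pi/\Omega$, this angle grows as $\Omega\Delta T^2/2\pi$, quadratically in time. One further layer converts the phase into a spin flip.

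\emph{Result 1 (exact gates).}---Let $0<\Phi\le\pi$ and $0<\Delta\le\Phi\Omega/50$. There is a nested sequence with $U_0(x)=1$ and $U_v(x)=Z(\pm\Phi)$ for all $x$, with either sign, whose duration satisfies
\begin{equation}
T\le T_*+\frac{7\pi}{\Omega},\qquad T_*=\sqrt{\frac{2\pi\Phi}{\Omega\Delta}}. \label{eq:main}
\end{equation}
For $\Phi=\pi$, a sequence obeying the same bound exchanges the two levels of every moving atom and has $U_0(x)=1$.

The flip can replace the selective $\pi$ pulse used for state preparation and readout. Conjugating the phase gate with a Doppler-free rotation gives any single-qubit gate on the moving atoms alone. Moreover, $U_0=1$ holds for any static intensity profile of the beams, whereas the crosstalk zeros of a square pulse need a tuned Rabi frequency. Table~\ref{tab} compares the durations.

\begin{table}[b]
\caption{\label{tab}\textbf{Selective spin flips with zero crosstalk.} Times are calculated for $\lambda=17.2\,\mu$m. The last row assumes $\Omega=2\pi\times2$\,MHz, the top of the range quoted for the Raman system of Ref.~\cite{lib}. A larger Rabi frequency cannot shorten the first two rows.}
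\begin{ruledtabular}
\begin{tabular}{lccc}
 & & \multicolumn{2}{c}{$T$ ($\mu$s)}\\
Method & $d/\lambda$ & 0.1 m/s & 0.5 m/s\\ \hline
Square pulse~\cite{lib} & $\sqrt3/2$ & 149 & 29.8\\
Any single beam & $\ge1/2$ & $\ge86$ & $\ge17.2$\\
Result 1 & $\le\sqrt{\frac{\Delta}{2\Omega}}+\frac{7\Delta}{2\Omega}$ & $\le8.4$ & $\le4.7$
\end{tabular}
\end{ruledtabular}
\end{table}

Next, we ask whether overlapping pulses, standing waves, chirps or additional beams can do better. For an arbitrary protocol, let $\Phi$ be the rotation angle of $U_0(x)^\dagger U_v(x)$, averaged over $x$. This definition also covers imperfect gates. A flip with crosstalk probability at most $\epsilon_0$ and failure probability at most $\epsilon_1$ has $\Phi\ge\pi-2\arcsin\sqrt{\epsilon_0}-2\arcsin\sqrt{\epsilon_1}$.

\emph{Result 2 (speed limit).}---Every protocol of the form \eqref{eq:model} satisfies $\Phi\le\Omega\Delta T^2/4$. For any fixed finite set of beams with commensurate $k_b$,
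\begin{equation}
\Phi\le\Big[\frac1{2\pi}+o(1)\Big]\Omega\Delta T^2\qquad(\Omega T\to\infty), \label{eq:sharp}
\end{equation}
uniformly in the controls and in $\Delta$.

The first bound places $T_*$ within a factor $\sqrt{\pi/2}\approx1.25$ of the limit for all parameters. It also forces $\Omega T\to\infty$ when $\Delta/\Omega\to0$ at fixed $\Phi$. Together, Results 1 and 2 thus give the minimum duration for a counter-propagating pair,
\begin{equation}
T_{\min}=[1+o(1)]\sqrt{\frac{2\pi\Phi}{\Omega kv}} .
\end{equation}

The constant in Eq.~\eqref{eq:sharp} cannot be obtained one position at a time. An atom crossing a node of a standing wave, whose sign is reversed at the crossing, saturates the weaker bound to leading order in $\Delta T$. The extra factor $2/\pi$ is the price of working everywhere. To prove it, we view the position average as motion on a momentum ladder. A nearly optimal protocol must carry almost complete wave packets across each cut of the ladder, and each packet costs a pulse area of $\pi$. The same argument shows that the position-averaged coherent force on a heavy two-level atom is at most $k\Omega/\pi$ over long times. This is the familiar force of alternating $\pi$ pulses~\cite{metcalf}.

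Finally, a sequence that amplifies the transport velocity also responds to motion within the trap. Consider an atom of mass $M$ in a state-independent harmonic trap of frequency $\omega$, which moves at $u=0$ or $u=v$. Let $\hat v$ be its velocity operator in the trap frame at $t=0$. Let $v_{\rm rms}$ be the largest root-mean-square velocity that its initial state $\Psi$ reaches without the light.

\emph{Result 3 (quantized motion).}---In the interaction picture of the trap, the phase gate of Result 1 obeys
\begin{gather}
\big\|U\Psi-e^{i\gamma}Z\big(\pm[\Phi u/v+kS\hat v]\big)\Psi\big\|\le k\bar vT, \label{eq:mot}\\
S=\frac2\omega\sum_{j=1}^N(\sin\omega t_j+\sin\omega t_{j-1}),\quad \bar v=v_{\rm rms}+\frac{2Nk}{M},\nonumber
\end{gather}
where $\gamma$ is a global phase. The state infidelity relative to the ideal gate is at most $(k\bar vT+\Phi v_{\rm rms}/2v)^2$ for every $\omega$. For a suitably tuned trap frequency, which approaches $4\pi/T$ at large $N$, it is also at most $(2k\bar vT)^2$.

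The tuning closes the phase-space trajectory approximately, as in Ref.~\cite{garcia}, and removes the requirement $v\gg v_{\rm rms}$. As an example without tuning, take the FS qubit of $^{88}$Sr with $v=0.5$\,m/s, $\Omega=2\pi\times2$\,MHz, $\omega=2\pi\times40$\,kHz and a mean phonon number of $0.1$. Then $N=4$, $v_{\rm rms}\approx10.4$\,mm/s and $\bar v\approx12.5$\,mm/s. A selective $Z(\pi)$ gate takes at most $4.7\,\mu$s, with a motional infidelity below $3\times10^{-3}$ for both moving and stationary atoms.

In conclusion, the time needed to address an atom by its velocity is set by the geometric mean of the Rabi frequency and the Doppler shift, and a closed-form sequence attains this limit. At a fixed gate time, the required velocity falls as $1/\Omega$, which also shortens the acceleration between velocity zones. The method needs one additional beam direction and a larger total pulse area. It is most useful when $\Omega\gg\Delta$ and $k\bar vT\ll1$, as for Raman transitions with a long effective wavelength. Our results are analytical and do not include photon scattering, laser noise or finite switching times. The gates are exact for two velocity classes, and the optimal time for many zones remains open.

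\begin{thebibliography}{99}
\bibitem{bluvstein} D. Bluvstein \emph{et al.}, Nature \textbf{604}, 451 (2022).
\bibitem{leibfried} D. Leibfried, E. Knill, C. Ospelkaus, and D. J. Wineland, Phys. Rev. A \textbf{76}, 032324 (2007).
\bibitem{shaw} A. L. Shaw \emph{et al.}, Nat. Phys. \textbf{20}, 195 (2024).
\bibitem{lib} O. Lib \emph{et al.}, Velocity-enabled quantum computing with neutral atoms, arXiv:2603.15561.
\bibitem{hu} X. Hu \emph{et al.}, An atomic quantum processing architecture with streamed ancilla arrays, arXiv:2612.50999.
\bibitem{bataille} E. Bataille, G. Nomura, and M. Endres, Detuning- and Stark-robust Rydberg gates, arXiv:2608.27426.
\bibitem{vandamme} L. Van Damme, Q. Ansel, S. J. Glaser, and D. Sugny, Time-optimal selective pulses of two uncoupled spin 1/2 particles, arXiv:1810.07134.
\bibitem{mcguirk} J. M. McGuirk, M. J. Snadden, and M. A. Kasevich, Phys. Rev. Lett. \textbf{85}, 4498 (2000).
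\bibitem{rudolph} J. Rudolph \emph{et al.}, Phys. Rev. Lett. \textbf{124}, 083604 (2020).
\bibitem{garcia} J. J. Garc\'ia-Ripoll, P. Zoller, and J. I. Cirac, Phys. Rev. Lett. \textbf{91}, 157901 (2003).
\bibitem{metcalf} H. Metcalf, Rev. Mod. Phys. \textbf{89}, 041001 (2017).
\bibitem{fraczek} K. Fr\k{a}czek, Monatsh. Math. \textbf{131}, 279 (2000).
\bibitem{avron} J. Avron, R. Seiler, and B. Simon, J. Funct. Anal. \textbf{120}, 220 (1994).
\bibitem{deift} P. Deift and B. Simon, Commun. Math. Phys. \textbf{90}, 389 (1983).
\end{thebibliography}

\clearpage
\appendix
\section*{Supplementary Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Exact velocity-selective gates}

This section proves Result 1. We label the beams by $s=\pm1$, with $k_b=-sk$, and write $s_j=-s_{j-1}$ for the beam of layer $j$. An atom with $\theta(t)=k(x+ut)$ sees the Hamiltonian $\pm\frac\Omega2Z(s\theta)\sigma_xZ(-s\theta)$. For $u=0$, the two pulses of each layer are inverse to each other. Cancelling them from the inside out gives $U_0=1$, whatever Rabi frequency each beam has at the atom.

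\subsection{One layer}

For $u=v$, a pulse of amplitude $+\Omega$ and length $\tau=t_b-t_a$ has the propagator $Z(s\theta(t_b))\,R\,Z(-s\theta(t_a))$, where
\begin{equation}
R=e^{-i\tau(\Omega\sigma_x-s\Delta\sigma_z)/2}=\begin{pmatrix}\alpha&-i\beta\\-i\beta&\alpha^*\end{pmatrix}.
\end{equation}
Here $\alpha=\cos w+is(\Delta/\tO)\sin w$, $\beta=(\Omega/\tO)\sin w$ and $w=\tO\tau/2$. For amplitude $-\Omega$, $R$ is replaced by $R'=\sigma_zR\sigma_z$. With $\mu=e^{is\psi/2}$, multiplication gives
\begin{equation}
R'Z(-s\psi)R=\begin{pmatrix}\alpha^2\mu+\beta^2\mu^*&2\beta\,\mathrm{Im}(\alpha\mu)\\-2\beta\,\mathrm{Im}(\alpha\mu)&\alpha^{*2}\mu^*+\beta^2\mu\end{pmatrix}. \label{eq:layer}
\end{equation}
We have $s\,\mathrm{Im}(\alpha\mu)=\cos w\sin\frac\psi2+\frac{\Delta}{\tO}\sin w\cos\frac\psi2$. For $0\le\psi\le\pi$, this vanishes at
\begin{equation}
w=\frac\pi2+a,\qquad a=\arctan\Big(\frac\Delta{\tO}\cot\frac\psi2\Big)\in\Big[0,\frac\pi2\Big],
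\end{equation}
which is the choice in Eq.~\eqref{eq:rec}. Then $\alpha\mu$ is real, so $\alpha^2\mu=|\alpha|^2\mu^*$. Since $|\alpha|^2+\beta^2=1$,
\begin{equation}
R'Z(-s\psi)R=Z(s\psi). \label{eq:echo}
\end{equation}

Let $W_j$ be the propagator on $[-t_j,t_j]$, with $W_0=1$ and $F_0=0$. Suppose that $W_{j-1}=Z(s_{j-1}F_{j-1})$, and set $s=s_j$. The operator between $R'$ and $R$ in layer $j$ is
\begin{equation}
Z(-s\theta(t_{j-1}))\,W_{j-1}\,Z(s\theta(-t_{j-1}))=Z(-s\psi_j),
\end{equation}
with $\psi_j=F_{j-1}+2\Delta t_{j-1}$. Equation~\eqref{eq:echo} now gives
\begin{equation}
W_j=Z(s\theta(t_j))Z(s\psi_j)Z(-s\theta(-t_j))=Z(sF_j),
\end{equation}
with $F_j=\psi_j+2\Delta t_j$. The position $x$ has dropped out, and these relations reproduce Eqs.~\eqref{eq:rec} and \eqref{eq:F}. The choice of $s_N$ sets the sign of the rotation.

For a flip, we add a layer $N+1$ with $\sin w=\tO/(\sqrt2\,\Omega)$ and $0<w\le\pi/2$. Then $\beta=1/\sqrt2$ and $\alpha=e^{is\chi}/\sqrt2$, where $\chi=\arcsin(\Delta/\Omega)$. The off-diagonal entries of Eq.~\eqref{eq:layer} have modulus $|\sin(\chi+\psi_{N+1}/2)|$. The flip is therefore exact if $\psi_{N+1}=\pi-2\chi$. Its propagator is $\pm Z(skx)\,i\sigma_y\,Z(-skx)$, so its axis follows the local optical phase, as for an ordinary $\pi$ pulse.

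\subsection{Existence and duration}

It remains to choose $N$ and $t_0$. During this choice, we replace $\psi_j$ by $\min(\psi_j,\pi)$ inside the cotangent. All $t_j$ are then continuous in $t_0\ge0$. The replacement is inactive at the solution, because $\psi_j\le F_N\le\pi$ for the phase gate and $\psi_j\le\psi_{N+1}\le\pi$ for the flip.

Write $\tau_\pi=\pi/\tO$ and $t_j=(j+e_j)\tau_\pi$. Each increment $e_j-e_{j-1}$ lies in $[0,1]$, so $\psi_j\ge2\Delta\tau_\pi j(j-1)$. Using $\cot(\psi/2)\le2/\psi$, we find $e_j-e_{j-1}\le2/[\pi^2j(j-1)]$ for $j\ge2$. Summation gives
\begin{equation}
0\le e_N-e_j\le\tfrac14\ \ (j\ge1),\qquad 0\le e_N-e_0\le\tfrac54. \label{eq:e}
\end{equation}
The conditions $F_N=\Phi$ and $\psi_{N+1}=\pi-2\chi$ both take the form
\begin{equation}
L^2+\Sigma=n_*^2, \label{eq:tune}
\end{equation}
where $\Sigma$ is a sum of $2L$ of the numbers $e_j$, with $e_0$ occurring once:
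\begin{itemize}
\item For the phase gate, $L=N$, $\Sigma=\sum_{j=1}^N(e_j+e_{j-1})$ and $n_*^2=\Phi/(2\Delta\tau_\pi)$.
\item For the flip, $L=N+\frac12$, $\Sigma=e_0+2\sum_{j=1}^Ne_j$ and $n_*^2=(\pi-2\chi)/(2\Delta\tau_\pi)+\frac14$.
\end{itemize}
In both cases $2n_*\tau_\pi\le T_*$. For the flip this uses $\chi/(\Delta\tau_\pi)\ge1/\pi>1/4$. The assumption $\Delta\le\Phi\Omega/50$ gives $n_*>11/4$.

Choose the largest $N$ with $L\le n_*-5/4$. Then $N\ge1$ and $n_*-L<9/4$. At $t_0=0$, Eq.~\eqref{eq:e} gives $L^2+\Sigma\le L^2+5L/2<n_*^2$, while $\Sigma\to\infty$ as $t_0\to\infty$. Equation~\eqref{eq:tune} therefore has a solution $t_0$. There, $\Sigma\ge2L(e_N-\frac14)-1$, and so
\begin{equation}
L+e_N\le n_*+\frac14+\frac{(n_*-L)^2+1}{2L}\le n_*+\frac14+\frac{3.04}{L}.
\end{equation}
The phase gate lasts $2(L+e_N)\tau_\pi\le T_*+6.6\,\tau_\pi$. The flip has $L\ge3/2$, and each of its two outer pulses lasts at most $\tau_\pi$. It therefore lasts at most $2(L+e_N)\tau_\pi+\tau_\pi\le T_*+5.6\,\tau_\pi$. Since $\tau_\pi\le\pi/\Omega$, Result 1 follows.

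\section{The speed limit}

This section proves Result 2. We discard the trace of $H_0$ and measure time in units of $1/\Omega$. We write $k_b=m_b\kappa$ with integers $m_b$, and set $m=k/\kappa$ and $\theta=\kappa x$. Primes denote $\partial_\theta$, $\avg{\cdot}$ is the mean over $\theta\in[0,2\pi)$, and $\|g\|_2^2=\avg{|g|^2}$. Equation~\eqref{eq:model} gives $\|H'\|\le m/2$ and $\|H''\|\le m^2/2$.

For the propagator $U(\theta)$ of a stationary atom over a time $t$, define the real vector $g(\theta)$ by
\begin{equation}
G=iU^\dagger U'=\int_0^tU(r)^\dagger H'(r)U(r)\,dr=g\cdot\sigma .
\end{equation}
Then $|g|\le mt/2$. Let $\ell(t)$ be the supremum of $\avg{|g|}$ over all allowed controls of duration $t$. For $U=U_2U_1$ we have $G=G_1+U_1^\dagger G_2U_1$, so $\ell$ is subadditive. By Fekete's lemma, the limit
\begin{equation}
c=\lim_{t\to\infty}\ell(t)/t=\inf_{t>0}\ell(t)/t
\end{equation}
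exists. We first reduce Result 2 to the inequality $c\le m/\pi$, and then prove that inequality in three steps.

The first step echoes the alignment of $SU(2)$ cocycles with linearly growing derivative~\cite{fraczek}. The second uses the standard algebra of two projections~\cite{avron}. The final inequality is a time-dependent relative of bandwidth bounds for Jacobi matrices~\cite{deift}. Everything needed is derived below.

\subsection{Reduction to stationary atoms}

For fixed $u$, the Hamiltonian $H(\theta+\kappa ut,t)$ is again an allowed control, since the motion only modulates the phases of the $\Omega_b$. Differentiation gives
\begin{equation}
iU_u^\dagger\partial_uU_u=\kappa\int_{-T/2}^{T/2}t\,U_u(t)^\dagger H'(\theta+\kappa ut,t)U_u(t)\,dt .
\end{equation}
Insert $t=\int_0^{T/2}(\mathbf 1_{t>r}-\mathbf 1_{t<-r})\,dr$. For each $r$, the two terms are unitarily equivalent to the operators $G$ of the intervals $[r,T/2]$ and $[-T/2,-r]$. Hence $\avg{\|\partial_uU_u\|}\le2\kappa\int_0^{T/2}\ell(r)\,dr$. The rotation angle of $U_0^\dagger U_v$ is at most $2\int_0^v\|\partial_uU_u\|\,du$, so
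\begin{equation}
\Phi\le4\kappa v\int_0^{T/2}\ell(r)\,dr. \label{eq:red}
\end{equation}

The estimate $|g|\le mr/2$ gives $\Phi\le\Delta T^2/4$. This version holds at each position separately and does not need commensurability. If $c\le m/\pi$, then for every $\epsilon>0$ there is a constant $C_\epsilon$ with $\ell(r)\le m(1/\pi+\epsilon)r+mC_\epsilon$ for all $r$. Equation~\eqref{eq:red} becomes
\begin{equation}
\Phi\le\Delta T^2\Big(\frac1{2\pi}+\frac\epsilon2+\frac{2C_\epsilon}{T}\Big),
\end{equation}
which is Eq.~\eqref{eq:sharp}. Since $-\kappa G$ is the impulse delivered to the atom, $c\le m/\pi$ also gives the force bound quoted in the main text.

\subsection{Nearly optimal controls have a slowly varying impulse}

Below, $C$ denotes constants that depend only on $m$. Fix $0<\epsilon<1$ and $K=\lceil\epsilon^{-1/2}\rceil$. Take $h\ge1$ large enough that $\ell(h)\le(c+\epsilon)h$. Set $t=Kh$, and choose a control of duration $t$ with $\avg{|g|}\ge(c-\epsilon)t$. We claim that
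\begin{equation}
\|g'\|_2\le C\sqrt\epsilon\,t^2. \label{eq:smooth}
\end{equation}

Divide the control into $K$ blocks of length $h$. Then $G=\sum_jG_j$, where $G_j=V_j^\dagger\tilde G_jV_j=g_j\cdot\sigma$. Here $\tilde G_j$ belongs to block $j$ alone and $V_j$ is the propagator of the earlier blocks. Because $V_j'=-iV_j\sum_{i<j}G_i$,
\begin{equation}
G'=\sum_jV_j^\dagger\tilde G_j'V_j+i\sum_{i<j}[G_i,G_j].
\end{equation}
Within one block, $\tilde G'=\int_0^h(U^\dagger H''U+i[\tilde G(r),U^\dagger H'U])\,dr$. Thus $\|\tilde G_j'\|\le m^2h/2+m^2h^2/4\le m^2h^2$.

Let $\nu(\theta)$ be a unit vector with $g=|g|\nu$, and let $g_j^\perp$ be the part of $g_j$ orthogonal to $\nu$. We have $\|[G_i,G_j]\|=2|g_i\times g_j|\le2(|g_i^\perp||g_j|+|g_i||g_j^\perp|)$ and $\sum_j|g_j|\le mt/2$. Therefore
\begin{equation}
|g'|\le\frac{m^2t^2}{K}+mt\sum_j|g_j^\perp|. \label{eq:gp}
\end{equation}
Since $|g_j|\le mh/2$, we also have $|g_j^\perp|^2\le mh(|g_j|-\nu\cdot g_j)$. Summing and averaging gives
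\begin{equation}
\sum_j\|g_j^\perp\|_2^2\le mh\big[K\ell(h)-\avg{|g|}\big]\le2\epsilon mht .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\sum_j|g_j^\perp|\|_2\le t\sqrt{2\epsilon m}$. Inserting this in Eq.~\eqref{eq:gp} proves Eq.~\eqref{eq:smooth}.

\subsection{The cost of crossing a cut of the momentum ladder}

We now regard $H$ and $U$ as multiplication operators on $L^2(S^1)\otimes\mathbb C^2$. The operator $\hat n=-i\partial_\theta$ has eigenstates $|n\rangle=e^{in\theta}$ and obeys $U^\dagger\hat nU=\hat n-G$. Let $P$ project onto $\hat n>0$, and let $D=U^\dagger PU-P$.

Split $H=H_d+V$, where $H_d$ commutes with $P$ and $V$ contains the matrix elements across the cut. Beam $b$ has $|m_b|$ such elements, each of modulus $|\Omega_b|/2$, together with their conjugates. The trace norm therefore satisfies $\|V\|_1\le m$. In particular, $D$ is trace class.

Let $p(y)$ be any truncation of the series
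\begin{equation}
\frac1{\sqrt{y(1-y)}}=2\sum_{j\ge0}\binom{2j}{j}4^{-j}(1-2y)^{2j},
\end{equation}
and define the even polynomial $f(z)=\frac12\int_0^{z^2}p(y)\,dy$. Then $f\ge0$ on $[-1,1]$ and $0\le p(y)\sqrt{y(1-y)}\le1$ on $[0,1]$. By monotone convergence, $f(1)\to\pi/2$ as the truncation is removed. We claim that every allowed control satisfies
\begin{equation}
\Tr f(D)\le mt. \label{eq:cut}
\end{equation}

Set $Q=UPU^\dagger$ and $E=P-Q=UDU^\dagger$, so that $\dot E=i[H,Q]$. Write $\dot f(z)=zp(z^2)$ for the derivative of $f$. Because $[H_d,Q]=-[H_d,E]$, the term $H_d$ does not change $\Tr f(E)$, by cyclicity of the trace. Hence
\begin{equation}
\frac{d}{dt}\Tr f(E)=i\Tr\big(V[Q,\dot f(E)]\big).
\end{equation}
With $B=1-P-Q$, direct multiplication shows that $E^2+B^2=1$ and $EB=-BE=[Q,P]$. It follows that $E^2$ commutes with $P$ and $Q$, and that $[Q,P]^\dagger[Q,P]=E^2(1-E^2)$. Consequently, $[Q,\dot f(E)]=p(E^2)[Q,P]$ has norm at most one. The derivative of $\Tr f(E)$ is thus at most $\|V\|_1\le m$. Since $E=0$ initially, Eq.~\eqref{eq:cut} follows.

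\subsection{Counting the wave packets that cross}

Return to the control in Eq.~\eqref{eq:smooth}, and set $\Lambda=\lceil\epsilon^{1/6}t\rceil$. For each $\theta_0$, let $\xi_\pm$ be orthonormal eigenvectors of $G(\theta_0)$ with eigenvalues $\pm g_0$, where $g_0=|g(\theta_0)|$. Define the normalized packets
\begin{equation}
\eta_{n,\theta_0,\pm}=\Lambda^{-1/2}\sum_{r=0}^{\Lambda-1}e^{-ir\theta_0}|n+r\rangle\otimes\xi_\pm .
\end{equation}
Summing first over the sign shows that they resolve the identity, $\sum_{n,\pm}\int\frac{d\theta_0}{2\pi}|\eta\rangle\langle\eta|=1$.

The probability density of a packet in $\theta$ is the Fej\'er kernel centered at $\theta_0$, whose Fourier coefficients have modulus $(1-|j|/\Lambda)_+$. The quantity $\rho(\theta_0)=\|[G-G(\theta_0)]\eta\|$ depends on neither $n$ nor the sign. In terms of the Fourier coefficients $\hat g_j$ of $g$, Parseval's identity and Eq.~\eqref{eq:smooth} give
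\begin{align}
\avg{\rho^2}&=2\sum_j|\hat g_j|^2\min(1,|j|/\Lambda)\nonumber\\
&\le\frac2\Lambda\|g\|_2\|g'\|_2\le C\epsilon^{1/3}t^2 .
\end{align}
From $U^\dagger\hat nU=\hat n-G$ we obtain
\begin{equation}
\big\|[\hat n-(n\mp g_0)]\,U\eta_{n,\theta_0,\pm}\big\|\le\Lambda+\rho .
\end{equation}
Each packet is therefore displaced by $\mp g_0$, up to this spread.

Fix $0<\delta<1$ and put $q=(\Lambda+\rho)/\delta$. Chebyshev's inequality identifies two families of packets that cross the cut:
\begin{itemize}
\item A $+$ packet with $1\le n\le g_0-q$ starts in the range of $P$ and ends there with probability at most $\delta^2$. It has $\langle\eta|D|\eta\rangle\le-1+\delta^2$.
\item A $-$ packet with $q-g_0\le n\le1-\Lambda$ starts in the kernel of $P$ and ends there with probability at most $\delta^2$. It has $\langle\eta|D|\eta\rangle\ge1-\delta^2$.
\end{itemize}
Each family contains at least $g_0-2q$ values of $n$.

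Let $A=\max_{[-1,1]}|\dot f|$, and take $\delta$ small enough that $A\delta^2<f(1)$. On $[-1,1]$ we have $f(z)\ge f(1)-A(1\mp z)$ for both signs. Every crossing packet thus has $\langle\eta|f(D)|\eta\rangle\ge f(1)-A\delta^2$, and all other packets contribute nonnegative amounts. Evaluating the trace in Eq.~\eqref{eq:cut} with the packets gives
\begin{align}
mt&\ge2[f(1)-A\delta^2]\big(\avg{|g|}-2\avg q\big)\nonumber\\
&\ge2[f(1)-A\delta^2]\Big[(c-\epsilon)t-\frac{C\epsilon^{1/6}t+2}{\delta}\Big].
\end{align}
Divide by $t$. Let $h\to\infty$, then $\epsilon\to0$, then $\delta\to0$, and finally remove the truncation of $p$. The result is $m\ge\pi c$, which completes the proof of Result 2. This argument gives no explicit rate for the $o(1)$ term.

\section{Thermal motion and recoil}

This section proves Result 3. Mixed initial states are covered by purification. In the interaction picture of the co-moving trap, the optical phase becomes the operator
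\begin{equation}
\hat\theta(t)=k\Big(x+ut+\hat y\cos\omega t+\frac{\hat v}{\omega}\sin\omega t\Big),
\end{equation}
where $[\hat y,\hat v]=i/M$. Let $\hat v(t)=\hat v\cos\omega t-\omega\hat y\sin\omega t$. The commutators of $\sigma_z\hat\theta$, $\sigma_z\hat v$ and their time translates are multiples of the identity, because $\sigma_z^2=1$. They produce only global phases, which we omit.

A pulse then has the exact propagator $Z(s\hat\theta(t_b))\,\tilde R\,Z(-s\hat\theta(t_a))$. Here $\tilde R$ is generated by $\{\pm\Omega\sigma_x-sk[u+\hat v(t)]\sigma_z\}/2$. Let $R$, or $R'$ for negative amplitude, be the same operator with $\hat v(t)$ removed. It acts on the spin alone, so Duhamel's formula gives
\begin{equation}
\|(\tilde R-R)\varphi\|\le\frac k2\int_{t_a}^{t_b}\|\hat v(t)\varphi\|\,dt .
\end{equation}
Each factor $Z(\pm\hat\theta)$ increases $\|\hat v(t)\varphi\|$ by at most $k/2M$, and there are $4N$ of them. Any state obtained from $\Psi$ by these factors and spin rotations therefore has $\|\hat v(t)\varphi\|\le\bar v$. Replacing the operators $\tilde R$ one at a time, in chronological order, changes the final state by at most $k\bar vT/2$.

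Next, we simplify the resulting sequence from the inside out. Let $S_j$ be the sum $S$ restricted to the first $j$ layers, and set $b_j=S_{j-1}+2\sin(\omega t_{j-1})/\omega$. From $|\sin\omega t|\le\omega t$ we get $|S_j|\le F_j/\Delta$ and $|b_j|\le\psi_j/\Delta$. Suppose that the inner layers have been replaced by $Z(s_{j-1}[F_{j-1}u/v+kS_{j-1}\hat v])$. The operator between $R'$ and $R$ in layer $j$ is then $Z(-s[\psi+\zeta])$, with $\psi=\psi_ju/v$ and $\zeta=kb_j\hat v$.

Equation~\eqref{eq:echo} holds for $u=v$, and trivially for $u=0$. Thus $R'Z(-s[\psi+\zeta])R=Z(s\psi)R^{-1}Z(-s\zeta)R$. For each spectral value of $\zeta$, this differs from $Z(s[\psi+\zeta])$ in norm by
\begin{equation}
|\sin(\zeta/2)|\,\|R^{-1}\sigma_zR+\sigma_z\|\le|\zeta||\alpha|, \label{eq:loc}
\end{equation}
where $\alpha$ is the diagonal entry of $R$. Replacing it by $Z(s[\psi+\zeta])$ turns the first $j$ layers into $Z(s_j[F_ju/v+kS_j\hat v])$, which continues the induction.

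For $\psi_j>0$, both velocity classes satisfy
\begin{equation}
|\alpha|\le\frac{\pi\Delta}{\tO\psi_j}. \label{eq:alpha}
\end{equation}
For $u=v$, the product $\alpha\mu$ is real, so $|\alpha|\sin(\psi_j/2)=|\mathrm{Im}\,\alpha|\le\Delta/\tO$, and $\sin(\psi_j/2)\ge\psi_j/\pi$. For $u=0$, we have $\alpha=\cos[(\Omega/\tO)(\pi/2+a)]$, and so
\begin{equation}
|\alpha|\le\max\Big\{a,\frac\pi2\Big(1-\frac\Omega{\tO}\Big)\Big\}\le\max\Big\{\frac{2\Delta}{\tO\psi_j},\frac{\pi\Delta^2}{2\tO^2}\Big\}.
\end{equation}
This implies Eq.~\eqref{eq:alpha}, because $\psi_j\le\pi$ and $\Delta/\tO\le2/\pi$. If $\psi_j=0$, then $b_j=0$ and there is no error.

By Eqs.~\eqref{eq:loc} and \eqref{eq:alpha}, each layer changes the state by at most $k\bar v\tau_\pi$. Since $2N\tau_\pi\le T$, all layers together contribute at most $k\bar vT/2$. Adding the two contributions proves Eq.~\eqref{eq:mot}.

Dropping the term $kS\hat v$ adds an error of at most $k|S|v_{\rm rms}/2$. The state infidelity is bounded by the square of the total error. The estimate $|S|\le\Phi/\Delta$ gives the first infidelity bound.

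For the second, compare $t_j$ with the equally spaced times $\bar t_j=(j+e_N)\tau_\pi$, for which
\begin{equation}
\sum_{j=1}^N(\sin\omega\bar t_j+\sin\omega\bar t_{j-1})=\frac{\cos\omega\bar t_0-\cos\omega\bar t_N}{\tan(\omega\tau_\pi/2)} .
\end{equation}
This sum vanishes at $\omega=2\pi/(\bar t_0+\bar t_N)$. As $e_N$ is bounded, that frequency approaches $4\pi/T$ at large $N$. With this choice, Eq.~\eqref{eq:e} gives
\begin{align}
|S|&\le2\sum_{j=1}^N\big(|t_j-\bar t_j|+|t_{j-1}-\bar t_{j-1}|\big)\nonumber\\
&\le(N+2)\tau_\pi\le\tfrac32T .
\end{align}
The total error is then at most $\frac74k\bar vT<2k\bar vT$, which completes the proof of Result 3.

\end{document}
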